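# Core-Stable Apportionment in Strongly Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In approval-based apportionment, $k$ seats are divided among parties on the basis of approval ballots. Core-stable committees are known to exist, but the known algorithms need time polynomial in $k$, which is exponential in the length of $k$. We show that a core-stable committee can be found in strongly polynomial time, even for the Droop quota: the number of arithmetic operations does not depend on $k$ at all. We also prove that no rule guaranteeing core+, which includes PAV in this setting, can be computed in this way. If the ballots additionally carry binary weights, we obtain a polynomial-time approximation scheme for stability, and an exact polynomial-time algorithm for the core in portioning.

## 1 Introduction

The classical methods of apportionment scale to houses of any size. The D'Hondt method is defined one seat at a time, but its outcome can be computed with a number of operations that depends only on the number of parties (Cheng and Eppstein, 2014; Reitzig and Wild, 2015). This matters when the "seats" are units of money, time slots, or advertising impressions.

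Brill, Gölz, Peters, Schmidt-Kraepelin, and Wilker (2019) extended apportionment to approval ballots. Their main theorem states that Proportional Approval Voting (PAV) is core stable in this setting, and they find a core-stable committee in polynomial time by local search. This running time depends on their assumption that the committee size $k$ is written in unary. In this paper, we remove the assumption and make the number of operations independent of $k$.

### 1.1 Related Work

Becker, Greger, and Peters (2026) proved that the core is nonempty in all approval-based committee elections. Their harmonic entropy rule satisfies a stronger axiom, *core+*, and local search finds core+ committees and Droop core committees in polynomial time. Applied to apportionment, this algorithm works with $k$ clones of each party, so its running time again grows polynomially with $k$. Gölz and Yaghoubizade (2026) showed that, in apportionment, Lindahl priceability is equivalent to *bounded PAV improvement*, the inequality behind the proof of Brill et al.

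In portioning, where seats are divisible, the Nash solution lies in the core. It can be irrational, and convex programming approximates it (Fain et al., 2016; Kroer and Peters, 2025).

We borrow several techniques:

- Local search on the PAV score is due to Aziz et al. (2018), and its use for the Droop quota to Casey and Elkind (2025). Starting it near the continuous optimum resembles the jump-and-step procedure (Pukelsheim, 2014).
- Using Diophantine approximation to make approximate inequalities exact goes back to Grötschel et al. (1988) and Frank and Tardos (1987).
- Our lower bound treats rounding operations in the manner of Mansour et al. (1991).
- Running local search one scale at a time is known from potential games (Bhalgat et al., 2010; Caragiannis et al., 2011). We choose the scales by the shifting technique of Baker (1994).

### 1.2 Contributions

Our main result (Theorem 3.4) computes a Droop core stable committee for $n$ voters and $m$ parties in time $\mathrm{poly}(n,m)$ plus $O(m)$ arithmetic operations involving $k$. It rests on a strengthening of the existence theorem. Every profile has a block $V$ of seats such that all sufficiently large houses can be filled, in a core-stable way, by a bounded base committee and copies of $V$.

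The earlier rules cannot be accelerated to match this. No algorithm whose number of operations is independent of $k$ guarantees bounded PAV improvement or core+, even for four voters and three parties (Theorem 3.5).

We then allow ballots to have multiplicities written in binary. For every fixed $\varepsilon>0$, we find in polynomial time a committee against which no coalition can gain $1+\varepsilon$ seats for each member, even using fractional seats (Theorem 4.1). For $\varepsilon=0$ this would give exact core stability. We reach $\varepsilon=0$ when a bounded number of parties covers all ballots, but **not for general weighted elections**. For portioning, we find an exact core point for arbitrary weights (Corollary 4.2).

## 2 The Model

A *party-approval election* consists of voters $N=\{1,\dots,n\}$, a set $P$ of $m$ parties, nonempty ballots $A_i\subseteq P$, and a committee size $k\ge1$, written in binary. Let $N_p=\{i: p\in A_i\}$.

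A *fractional committee* is a map $X:P\to\mathbb R_{\ge0}$. Its size is $|X|=\sum_pX(p)$, and it gives voter $i$ utility $u_i(X)=\sum_{p\in A_i}X(p)$. We write $u(X)$ for the vector of utilities. We call $X$ a *committee* if it is integral, and a *portioning* if $|X|=1$. For a vector $y$ indexed by voters, $y(S)=\sum_{i\in S}y_i$.

**Definition 2.1.** A committee $W$ of size $k$ is *core stable* if there are no nonempty $S\subseteq N$ and committee $T$ with $|T|\le k|S|/n$ and $u_i(T)>u_i(W)$ for all $i\in S$. It is *Droop core stable* if this holds with $|T|<(k+1)|S|/n$ in place of $|T|\le k|S|/n$.

The second property implies the first. The PAV score of $W$ is $\mathrm{PAV}(W)=\sum_iH_{u_i(W)}$, where $H_j$ is the $j$th harmonic number. One more seat for party $p$ raises it by
$$\Delta^+(p,W)=\sum_{i\in N_p}\frac1{u_i(W)+1}.$$
A committee of size $k$ has *bounded PAV improvement* if $\Delta^+(p,W)<n/k$ for all $p$.

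An *arithmetic operation* is an addition, subtraction, multiplication, division, comparison, or rounding down of rational numbers. Rounding is needed even to split $k$ seats between two equally strong parties. An algorithm is *strongly polynomial* if it uses $\mathrm{poly}(n,m)$ such operations on numbers of polynomial length.

## 3 Constructing Core-Stable Committees via a Repeating Block

We first reduce the dependence on $k$ to a polynomial in $\log k$. We then show that it suffices to solve house sizes with $\mathrm{poly}(n,m)$ bits.

### 3.1 Preliminaries

We use three published results.

**(T1)** Consider a concave function on a rational polytope that can be evaluated to any precision in polynomial time and whose gradient is at most exponential in the input length. It can be maximized up to additive error $\zeta$ in time polynomial in the input length and $\log(1/\zeta)$ (Grötschel et al., 1988).

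**(T2)** Given $x\in\mathbb Q^m$ and a rational $0<\xi<1$, one can find in polynomial time $V\in\mathbb Z^m$ and an integer $1\le D\le2^{m(m+1)/4}\xi^{-m}$ with $\|V-Dx\|_\infty\le\xi$ (Lenstra et al., 1982, Proposition 1.39).

**(T3)** For integers $j\ge1$, we have $0<H_j-\log(j+\frac12)-\gamma_E<1/(24j^2)$, where $\gamma_E$ is Euler's constant (DeTemple, 1993).

The following lemma says that inequalities of the PAV type nearly determine the utilities.

**Lemma 3.1.** *Let $a_i>0$ for $i\in N$, let $\sigma\ge0$, and let $X,X'$ be fractional committees. Suppose that $0<z_i\le u_i(X)+\sigma$ and $0<z_i'\le u_i(X')+\sigma$ for all $i$, and that $\sum_{i\in N_p}a_i/z_i\le1$ and $\sum_{i\in N_p}a_i/z'_i\le1$ for all $p$. Then*
$$\sum_{i\in N}a_i\frac{(z_i-z_i')^2}{z_iz_i'}\le|X|+|X'|-2a(N)+2\sigma n.$$

*Proof.* Ballots are nonempty, so $a_i/z_i\le1$. Hence
$$\sum_i\frac{a_iz_i'}{z_i}\le\sum_pX'(p)\sum_{i\in N_p}\frac{a_i}{z_i}+\sigma n\le|X'|+\sigma n.$$
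Add the symmetric inequality and subtract $2a(N)$. ∎

### 3.2 Local Search from a Warm Start

For a house size $h\ge 1$, let
$$\theta_h=\frac n{h+1}+\frac1{(h+1)^2}.$$
Note that $\theta_h<n/h$.

**Proposition 3.2.** *A committee $W_h$ of size $h$ with $\Delta^+(p,W_h)\le\theta_h$ for all $p$ can be computed in time $\mathrm{poly}(n,m,\log h)$.*

*Proof.* We use the swap of Brill et al. Given $W$ of size $h$ and a party $p$, add a seat for $p$, and then remove the seat whose removal costs the least PAV score. The removal costs of the $h+1$ seats sum to at most $n$. So the swap gains at least $\Delta^+(p,W)-n/(h+1)$, which exceeds $1/(h+1)^2$ whenever $\Delta^+(p,W)>\theta_h$. We swap until no such $p$ is left.

If $h<2mn$, at most $nH_h(h+1)^2=\mathrm{poly}(n,m)$ swaps occur from any start. So let $h\ge2mn$, and put $\ell=\lfloor h/n\rfloor$. Then $\ell\ge2m$ and $\ell\ge h/(2n)$. A PAV-optimal committee $W^*$ has $\Delta^+(p,W^*)\le n/(h+1)$ for all $p$, which implies $u_i(W^*)\ge\ell$ for all $i$. Thus $W^*$ lies in the polytope
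$$\{X\ge0:\ |X|=h,\ u_i(X)\ge\ell\text{ for all }i\}.$$
By (T1), we find a point $X$ that maximizes $f(X)=\sum_i\log(u_i(X)+\frac12)$ on this polytope up to error $1/h^2$.

Next, we apply pipage rounding (Ageev and Sviridenko, 2004). While $X$ is not integral, pick two nonintegral coordinates and shift seats between them until one becomes integral. Of the two possible directions, take the one that ends with the larger value of $f$. There are at most $m$ steps.

Every coordinate stays between its initial floor and ceiling, so all utilities remain at least $\ell-m\ge h/(4n)$. Each step takes place on a segment of length at most 1, along which $|f''|\le16n^3/h^2$. The better endpoint therefore loses at most $2n^3/h^2$. By (T3), the resulting committee $W$ satisfies
$$\mathrm{PAV}(W^*)-\mathrm{PAV}(W)\le\frac1{h^2}+\frac{2mn^3}{h^2}+\frac n{24\ell^2}\le\frac{4mn^3}{h^2}.$$
Starting from $W$, at most $16mn^3$ swaps occur. ∎

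### 3.3 A Repeating Block Guarantees Core Stability

For a nonempty coalition $S$, define the polytope of *prices*
$$Y_S=\{y\in\mathbb R^N_{\ge0}:\ y_i=0\text{ for }i\notin S,\ \ y(N_p)\le1\text{ for all }p\}.$$
Every $y\in Y_S$ has entries at most 1 and satisfies
$$y\cdot u(T)=\sum_pT(p)\,y(N_p)\le|T|\quad\text{for all fractional committees }T.\tag{1}$$

PAV certifies stability against all coalitions with one price vector, whose denominators grow with $k$. We instead let each coalition have its own vertex of $Y_S$. By Cramer's rule, the entries of a vertex have a common denominator of at most $n!$, regardless of $k$. These vertices appear only in the analysis.

For a positive integer $Q$, put
$$\xi=\frac1{3mn\cdot n!\,Q},\qquad\bar D=2^{m^2}\xi^{-m},\qquad\gamma=\frac1{3\,n!\,Q\bar D}.$$

**Lemma 3.3.** *Given $Q$ and a rational portioning $x$, one can compute in polynomial time a committee $V$ of size $D$, with $1\le D\le\bar D$, such that the following holds. For every nonempty $S$, every vertex $y$ of $Y_S$, and every integer $r$,*
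$$y\cdot u(x)\ge\frac rQ-\gamma\quad\Longrightarrow\quad y\cdot u(V)\ge\frac{Dr}Q.$$

*Proof.* Apply (T2) to $x$ and $\xi$. Since $V$ is integral and $m\xi<1$, we have $V\ge0$ and $|V|=D$. Under the hypothesis,
$$y\cdot u(V)-\frac{Dr}Q\ge-D\gamma-mn\xi\ge-\frac2{3\,n!\,Q}.$$
The left side is an integer multiple of $1/(dQ)$ for some $d\le n!$. It is therefore nonnegative. ∎

**Theorem 3.4.** *Given a ballot profile, one can compute in time $\mathrm{poly}(n,m)$ an integer $h_0$ and a committee $V$ of size $D\ge 1$ such that*
$$W_h+tV\quad\text{is Droop core stable for house size }h+tD$$
*for all integers $h\ge h_0$ and $t\ge0$. Moreover, $W_h$ is Droop core stable for every $h\ge1$. Consequently, a Droop core stable committee of any size $k$ can be found in time $\mathrm{poly}(n,m)$ plus $O(m)$ arithmetic operations on integers of size at most $k$.*

*Proof.* Let $Q=n$ and $h_0=(4n^2/\gamma)^2$. This integer has $\mathrm{poly}(n,m)$ bits. Compute $x=W_{h_0}/h_0$ by Proposition 3.2, and obtain $V$ from Lemma 3.3.

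Fix $h\ge1$ and a nonempty coalition $S$. The vector with entries $1/(\theta_h(u_i(W_h)+1))$ on $S$, and zero elsewhere, lies in $Y_S$. A linear function on $Y_S$ attains its maximum at a vertex. Hence some vertex $y$ satisfies
$$y\cdot(u(W_h)+\mathbf 1)\ge\frac{|S|}{\theta_h}>\frac{(h+1)|S|-1}n,\tag{2}$$
where the last step uses $1/\theta_h>(h+1)/n-1/n^2$.

We claim that, if $h\ge h_0$, the same vertex satisfies
$$y\cdot u(V)\ge D|S|/n.\tag{3}$$
Let $z=(u(W_h)+\mathbf 1)/h$ and $z'=(u(W_{h_0})+\mathbf 1)/h_0$. Apply Lemma 3.1 to the portionings $W_h/h$ and $x$, with $a_i=1/n$ and $\sigma=1/h_0$. Its hypotheses hold because $h\theta_h<n$ for every $h$. Since $z_i,z'_i\le2$, we get $(z_i-z'_i)^2\le8n^2/h_0$. Therefore
$$u_i(x)=z_i'-1/h_0\ge z_i-4n/\sqrt{h_0}.$$
By (2), $y\cdot z\ge|S|/(h\theta_h)>|S|/n$. Thus
$$y\cdot u(x)\ge|S|/n-4n^2/\sqrt{h_0}=|S|/n-\gamma,$$
and Lemma 3.3 gives (3).

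Now let $W=W_h+tV$ and $k=h+tD$, where $h\ge h_0$ or $t=0$. Suppose that a committee $T$ has $u_i(T)\ge u_i(W)+1$ for all $i\in S$. By (1), (2), and (3),
$$|T|\ge y\cdot u(T)\ge y\cdot(u(W_h)+\mathbf 1)+t\,y\cdot u(V)>\frac{(k+1)|S|-1}n.$$
As $n|T|$ is an integer, $|T|\ge(k+1)|S|/n$. So $W$ is Droop core stable.

Finally, suppose that $k$ is given. If $k<h_0$, return $W_k$. Otherwise, one division with remainder yields $k=h+tD$ with $h_0\le h<h_0+D$, and we return $W_h+tV$. In both cases, Proposition 3.2 is applied to a house size with $\mathrm{poly}(n,m)$ bits. ∎

### 3.4 Rules That Are Not Strongly Polynomial

PAV and its local-search variants guarantee bounded PAV improvement. So does every rule satisfying core+, including the harmonic entropy rule (Becker et al., 2026; Gölz and Yaghoubizade, 2026). The next result shows that a strongly polynomial algorithm must give up this property.

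**Theorem 3.5.** *There is a profile with four voters and three parties on which no deterministic algorithm returns a committee with bounded PAV improvement for every $k$, using a number of arithmetic operations that is bounded independently of $k$.*

*Proof.* We use a familiar type of profile with an irrational Nash solution, namely $\{a\},\{a,b\},\{a,c\},\{b,c\}$. Let $s=(7-\sqrt{17})/16$, which is a root of $8s^2-7s+1$. The portioning $x^*=(1-2s,s,s)$ satisfies $\sum_{i\in N_p}1/u_i(x^*)=4$ for all three parties.

Suppose that $W$ has size $k$ and bounded PAV improvement. Apply Lemma 3.1 with $a_i=1/4$, $\sigma=1/k$, $z=(u(W)+\mathbf 1)/k$, and $z'=u(x^*)$. For the first voter, this gives
$$W(a)/k=1-2s+O(k^{-1/2}).$$
So $W(a)/k$ has an irrational limit as $k\to\infty$.

Now consider an algorithm with a bounded number of operations. We show by induction on $j$ that there is a positive integer $M$ with the following property. On all positive multiples $k$ of $M$, the first $j$ operations follow the same branch, and each computed value is a fixed function in $\mathbb Q(k)$.

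The four field operations preserve this property. For a comparison, a rational function has constant sign for large $k$, so it suffices to replace $M$ by a large multiple.

For rounding, write the argument as $g(k)+e(k)$, where $g\in\mathbb Q[k]$ and $e(k)\to0$ with eventually constant sign. Replace $M$ by a large multiple that is divisible by the denominators of the coefficients of $g$. Then $g(k)-g(0)$ is an integer and $\lfloor g(0)+e(k)\rfloor$ is constant, so the result is a polynomial in $k$.

Hence, on the multiples of some $M$, the ratio $W(a)/k$ is a bounded function in $\mathbb Q(k)$. Its limit is rational, a contradiction. ∎

## 4 Weighted Ballots

In a *weighted election*, ballot $i\in N$ is cast by $\mu_i\ge1$ voters, and both $\mu$ and $k$ are written in binary. The voters casting ballot $i$ are together entitled to $b_i=k\mu_i/\mu(N)$ seats.

**Definition 4.1.** For $\sigma\ge1$, a committee $W$ of size $k$ is *$\sigma$-stable* if there are no nonempty $S\subseteq N$ and fractional committee $T$ with $|T|\le b(S)$ and $u_i(T)\ge u_i(W)+\sigma$ for all $i\in S$.

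A 1-stable committee is core stable. A sufficient condition for $\sigma$-stability is
$$\sum_{i\in N_p}\frac{b_i}{u_i(W)+\sigma}<1\quad\text{for all }p.\tag{4}$$
Indeed, multiplying (4) by $T(p)$ and summing shows that every such deviation has $b(S)<|T|$.

The warm start of Proposition 3.2 is no longer enough, because utilities can now differ by exponential factors. We therefore round the small parties first and the large parties later, adjusting seat prices so that later rounding does not undo earlier work.

**Theorem 4.1.** *Consider a weighted election of encoding length $I$.*

1. *For every $\varepsilon\in(0,1]$, a committee of size $k$ satisfying (4) with $\sigma=1+\varepsilon$ can be computed in time $(n+m)^{O(1/\varepsilon)}\mathrm{poly}(I)$.*
2. *If some set of $\tau$ parties intersects every ballot, a committee of size $k$ satisfying (4) with $\sigma=1$, and thus a core-stable committee, can be computed in time $(n+m)^{O(\tau)}\mathrm{poly}(I)$.*

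The proof is in Appendix A. Combining the theorem with Lemma 3.3 removes the approximation error for portioning.

**Corollary 4.2.** *For every weighted profile, one can compute in polynomial time a rational portioning $x$ in the core. That is, no nonempty $S$ has a fractional committee $T$ with $|T|\le\mu(S)/\mu(N)$ and $u_i(T)>u_i(x)$ for all $i\in S$.*

*Proof.* Let $Q=\mu(N)$ and $h=2n/\gamma$. Compute $W$ of size $h$ by Theorem 4.1 with $\varepsilon=1$. Apply Lemma 3.3 to $W/h$, and set $x=V/D$.

Fix a nonempty $S$. By (4), the vector with entries $b_i/(u_i(W)+2)$ on $S$ lies in $Y_S$. So some vertex $y$ has $y\cdot(u(W)+2\cdot\mathbf 1)\ge h\mu(S)/Q$. Thus $y\cdot u(W/h)\ge\mu(S)/Q-\gamma$, and the lemma gives $y\cdot u(x)\ge\mu(S)/Q>0$. If all members of $S$ strictly prefer $T$, then (1) yields $|T|\ge y\cdot u(T)>\mu(S)/Q$. ∎

## 5 Discussion

In the model of Brill et al., the size of the house has no effect on the number of operations needed for core stability. For core+, it provably does. The difference arises because the core allows a separate price vector for each coalition.

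The main remaining question is whether exact core stability can be achieved in polynomial time for arbitrary weighted elections. Our algorithm wastes a small number of seats wherever two scales meet. The slack $\varepsilon$, or a bound on $\tau$, pays for this waste, and we do not know how to pay for it otherwise. It would also be interesting to extend Theorem 3.4 to party lists of limited length, written in binary.

## References

- A. Ageev and M. Sviridenko. Pipage rounding: A new method of constructing algorithms with proven performance guarantee. *Journal of Combinatorial Optimization* 8, 2004.
- H. Aziz, E. Elkind, S. Huang, M. Lackner, L. Sánchez-Fernández, and P. Skowron. On the complexity of extended and proportional justified representation. *AAAI*, 2018.
- B. Baker. Approximation algorithms for NP-complete problems on planar graphs. *Journal of the ACM* 41, 1994.
- P. Becker, M. Greger, and D. Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.
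- A. Bhalgat, T. Chakraborty, and S. Khanna. Approximating pure Nash equilibrium in cut, party affiliation, and satisfiability games. *EC*, 2010.
- M. Brill, P. Gölz, D. Peters, U. Schmidt-Kraepelin, and K. Wilker. Approval-based apportionment. arXiv:1911.08365, 2019.
- I. Caragiannis, A. Fanelli, N. Gravin, and A. Skopalik. Efficient computation of approximate pure Nash equilibria in congestion games. *FOCS*, 2011.
- M. Casey and E. Elkind. Justified representation: From Hare to Droop. Preprint, 2025.
- Z. Cheng and D. Eppstein. Linear-time algorithms for proportional apportionment. *ISAAC*, 2014.
- D. DeTemple. A quicker convergence to Euler's constant. *American Mathematical Monthly* 100, 1993.
- B. Fain, A. Goel, and K. Munagala. The core of the participatory budgeting problem. *WINE*, 2016.
- A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
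- P. Gölz and H. Yaghoubizade. Approval-based apportionment: Like portioning, approximately like committee voting. arXiv:2608.27605, 2026.
- M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- C. Kroer and D. Peters. Computing Lindahl equilibrium for public goods with and without funding caps. arXiv:2503.16414, 2025.
- A. Lenstra, H. Lenstra, and L. Lovász. Factoring polynomials with rational coefficients. *Mathematische Annalen* 261, 1982.
- Y. Mansour, B. Schieber, and P. Tiwari. Lower bounds for computations with the floor operation. *SIAM Journal on Computing* 20, 1991.
- F. Pukelsheim. *Proportional Representation*. Springer, 2014.
- R. Reitzig and S. Wild. A practical and worst-case efficient algorithm for divisor methods of apportionment. arXiv:1504.06475, 2015.

## A Proof of Theorem 4.1

Fix a rational $\varepsilon\in[0,1]$ and an integer $C\ge1$. In time $(n+m)^{O(C)}\mathrm{poly}(I)$, we construct a committee $W$ that satisfies (4) with $\sigma=1+\varepsilon$ and has size
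$$|W|\le k+\frac12+\Big(\frac\kappa C-\frac\varepsilon2\Big)Y.\tag{5}$$
Here $\kappa$ is an absolute constant and $0\le Y\le\tau$.

For part 1, we may assume that $1/\varepsilon$ is an integer, and we take $C=\lceil2\kappa/\varepsilon\rceil$. For part 2, we take $\varepsilon=0$ and try $C=1,2,\dots$ until $|W|\le k$, which happens at the latest when $C>2\kappa\tau$. Filling the remaining seats arbitrarily preserves (4).

### A.1 The Potential

Let
$$\nu=n+m,\qquad\delta=\frac1{4\nu},\qquad\eta=\frac\delta M,\qquad\rho=\Big(\frac\nu\eta\Big)^2,\qquad R=\rho^6,$$
where $M$ is a sufficiently large absolute integer constant. In the estimates below, $O(\cdot)$ hides absolute constants that do not depend on $M$, $C$, or $\varepsilon$.

Give each $i\in N$ the weight $a_i=b_i+\delta$. For each party, add a *private voter* of weight $\delta$ who approves only that party. From now on, $N_p$ includes this voter, while $N$ still denotes the original ballots. The total weight is $K=k+\frac14$.

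We will choose a *buffer* $B\subseteq N$. Put $v_i(X)=u_i(X)+\frac12$ for $i\in B$, and $v_i(X)=u_i(X)+1+\varepsilon$ for all other voters. For seat prices $c\in\mathbb R^P$, define the concave potential
$$\Phi_c(X)=\sum_ia_i\,\psi(v_i(X))-c\cdot X,$$
where $\psi$ is the digamma function. Both $\psi$ and $\psi'$ can be evaluated to any precision in polynomial time. We use the standard facts that $\psi(v+1)-\psi(v)=1/v$, that $-2\le\psi(v)\le\log v$ for $v\ge\frac12$, and that $\psi'(v)=\sum_{j\ge0}(v+j)^{-2}$. For $v\ge\frac12$, the series gives
$$\psi'(v)=\frac1v+\frac1{2v^2}+O\Big(\frac1{v^3}\Big),\qquad\frac1{v^2}\le-\psi''(v)\le\frac5{v^2}.$$

At a point $X$, define
$$\alpha_p=\sum_{i\in N_p}\frac{a_i}{v_i},\qquad g_p=\sum_{i\in N_p}a_i\psi'(v_i),\qquad\beta_p=\sum_{i\in N_p}\frac{a_i}{v_i-1},\qquad G_p=\sum_{i\in N_p}\frac{a_i}{v_i^2}.$$
We use $\beta_p$ only if $X(p)\ge1$, in which case $v_i-1\ge v_i/3$ for all $i\in N_p$. We have $\alpha_p\le g_p\le\beta_p$. The gradient of $\Phi_c$ is $g-c$. Adding a seat to $p$ changes $\Phi_c$ by $\alpha_p-c_p$, and removing one changes it by $c_p-\beta_p$.

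### A.2 One Pass

A *pass* takes prices $c$, an integer threshold $L\ge R$, and a starting point $X$. It uses a precision $\zeta\le\eta/(4L)$, fixed below.

1. Round up every coordinate that is smaller than $L$.
2. Keep the coordinates smaller than $L$ fixed. Replace the others by values at least $L$, so that $\Phi_c$ drops by at most $\zeta$ and $|g_p-c_p|\le\zeta$ whenever $X(p)>L$.
3. If adding or removing one seat of a party with $X(p)\le L$ raises $\Phi_c$ by more than $\eta/L$, make this move and return to step 2.

In step 3, moves that gain between $\eta/(2L)$ and $\eta/L$ may also be made, so finite precision suffices.

To implement step 2, use (T1) to maximize over the free coordinates up to error $\omega^2$. Then set all free coordinates below $L+\omega$ to $L$. The first and second partial derivatives of $\Phi_c$ will be $O(K)$. Before the last adjustment, a coordinate of value at least $L+\omega$ can be moved by $\pm\omega$, so its partial derivative is $O(K\omega)$ in absolute value. The adjustment changes the potential and its gradient by $O(mK\omega)$. Thus a small constant multiple of $\zeta/(mK)$ is a suitable choice of $\omega$.

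At the end of a pass, every coordinate is an integer or exceeds $L$. In addition,
$$\alpha_p\le c_p+\frac\eta L,\qquad\beta_p\ge c_p-\frac\eta L\ \text{ if }X(p)>0,\qquad|g_p-c_p|\le\zeta\ \text{ if }X(p)>L.\tag{6}$$
Each return to step 2 brings a net gain of at least $\eta/(4L)$. Suppose that, after step 1, the potential is within $E$ of its maximum over $\mathbb R_{\ge0}^P$. Then the pass makes $O(1+EL/\eta)$ moves, and the potential always stays within $E+\zeta$ of the maximum.

An *opening pass* has $c=\mathbf 1$ and starts from a point within 1 of the maximum, found by (T1). Rounding up costs at most $m$, so $E\le m+1$.

We have $\Phi_{\mathbf 1}(0)\ge-2K$ and $\Phi_{\mathbf 1}(X)\le K\log(|X|+2)-|X|$. Hence all points within $m+2$ of the maximum satisfy $|X|+2\le U/8$, for some $U$ polynomial in $k+m$. By Claim 2 below, the near-optimal points of later passes have coordinates at most $U/2$. So (T1) can always be applied on the box $[0,U]^P$, whose upper bounds are never active. We set $\zeta=\eta/(R^CU)^2$.

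**Claim 1.** *For any buffer, the output $X$ of an opening pass satisfies $|X|\le k+O(\nu)$ and $\sum_{i\in N\cap N_p}a_i/(u_i(X)+2)\le1$ for all $p$.*

*Proof.* By (6), $\alpha_p$ exceeds 1 by at most $\eta/L$ if $X(p)\le L$, and by at most $\zeta$ otherwise. The private voter contributes at least $\delta/(X(p)+2)$, which is more than this excess. Since $v_i\le u_i+2$, the second assertion follows. In particular, $a_i\le u_i+2$ for $i\in N$.

Likewise, $\beta_p\ge1-\eta/X(p)$ whenever $X(p)>0$. Therefore
$$|X|\le m\eta+\sum_pX(p)\beta_p=m\eta+\sum_{i:\,u_i>0}\frac{a_iu_i}{v_i-1}.$$
Positive utilities are at least 1. So a term in the last sum is at most $a_i$ for $i\notin B$, and at most $a_i+a_i/(2u_i-1)\le a_i+3$ for $i\in B$. ∎

### A.3 The Algorithm

First, run an opening pass with $B=\emptyset$ and $L=R$, and call its output $X^*$. For $i\in N$, put $z_i^*=u_i(X^*)+2$ and $y_i^*=a_i/z_i^*$. For $t\ge1$, let
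$$Z_t=\{i\in N:\ R^t\rho^{-3}\le z_i^*<R^t\rho^3\}.$$
These sets are disjoint. Choose $r\in\{1,\dots,C\}$ so that $B=\bigcup_{t\equiv r\ (\mathrm{mod}\ C)}Z_t$ minimizes $y^*(B)$. This is our buffer.

Let $L_j=R^{r+(j-1)C}$, and let $J$ be the first index with $L_J\ge U$. Run an opening pass with threshold $L_1$, and call its output $X^1$. For $j=2,\dots,J$, run a pass from $X^{j-1}$ with threshold $L_j$ and prices
$$c^j=g(X^{j-1}),$$
and call its output $X^j$. With these prices, $X^{j-1}$ is a global maximizer of the potential, so the only loss to be recovered comes from step 1. We write $c^1=\mathbf 1$. The result $W=X^J$ is integral.

### A.4 Analysis

Let $\lambda_p=X^1(p)+1$.

**Claim 2.** *For all $j\ge1$ and all voters $i$, we have $v_i(X^j)=(1\pm O(\eta))\,v_i(X^1)$. Moreover, $\alpha_p(X^j)=O(1)$ and $G_p(X^j)=O(1/\lambda_p)$. A pass $j\ge2$ has $E=O(m^2/L_{j-1})$, and it changes $\alpha_p$ and $\beta_p$ by $O(m/\sqrt{L_{j-1}\lambda_p})$.*

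*Proof.* We use induction on $j$, maintaining that each $v_i$ is within a factor 2 of $v_i(X^1)$. Since $\alpha_p(X^1)\le2$, this gives $\alpha_p=O(1)$. As $v_i\ge X(p)+\frac12$ for $i\in N_p$, it also gives $G_p=O(1/(X(p)+1))=O(1/\lambda_p)$.

Consider pass $j\ge2$. Write $v=v(X^{j-1})$, and $v'=v(X')$ for another point $X'$. By the choice of prices,
$$\Phi_{c^j}(X^{j-1})-\Phi_{c^j}(X')=\sum_ia_i\big[\psi(v_i)+\psi'(v_i)(v'_i-v_i)-\psi(v_i')\big].\tag{7}$$

Step 1 adds a vector $d\in[0,1]^P$ supported on parties with more than $L_{j-1}$ seats. By (7) and the Cauchy–Schwarz inequality, it loses
$$O\Big(\sum_i\frac{a_iu_i(d)^2}{v_i^2}\Big)=O\Big(m\sum_{p:\,d(p)>0}G_p\Big)=O\Big(\frac{m^2}{L_{j-1}}\Big).$$

Now let $X'$ be any point whose potential is within $O(m^2/L_{j-1})$ of the maximum, such as $X^j$. Put $t_i=v'_i/v_i-1$. Since $-\psi''(v)\ge1/v^2$, the bracket in (7) is at least $t_i-\log(1+t_i)\ge\min(t_i^2,1)/4$. All weights are at least $\delta$, and $m^2/L_{j-1}$ is much smaller than $\delta$. Hence
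$$\sum_ia_it_i^2=O\Big(\frac{m^2}{L_{j-1}}\Big),\qquad|t_i|=O\Big(\frac m{\sqrt{\delta L_{j-1}}}\Big).$$
Over all passes, the bounds on $|t_i|$ sum to $O(m/\sqrt{\delta R})=O(\eta)$. This proves the first assertion and maintains the induction hypothesis.

Finally, by the Cauchy–Schwarz inequality, $\alpha_p$ and $\beta_p$ change by
$$O\Big(\sum_{i\in N_p}\frac{a_i|t_i|}{v_i}\Big)=O\Big(\Big(G_p\sum_ia_it_i^2\Big)^{1/2}\Big)=O\Big(\frac m{\sqrt{L_{j-1}\lambda_p}}\Big).\qquad∎$$

It follows that each pass makes $O(m^2R^C/\eta)=\nu^{O(C)}$ moves. There are $O(\log U)$ passes, which proves the bound on the running time.

Applied to the private voters, Claim 2 shows that $X^j(p)+1=(1\pm O(\eta))\lambda_p$ for all $j$. In particular, if $W(p)\ge1$, then every $X^j(p)$ is positive and hence at least 1.

For $i\in N$, put $z_i=u_i(X^1)+2$ and $y_i=a_i/z_i$, and let $Y=y(N)$. By Claim 1, the values $y_i$ sum to at most 1 over the supporters of each party. Hence $Y\le\tau$.

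**Claim 3.** *We have $1/\rho\le z_i/z_i^*\le\rho$ for all $i\in N$, and $y(B)\le Y/C+O(\eta)$.*

*Proof.* By Claim 1, Lemma 3.1 applies to $X^1$ and $X^*$ with $\sigma=2$. It gives
$$a_i\frac{(z_i-z_i^*)^2}{z_iz_i^*}=O(\nu)\quad\text{for all }i\in N.$$
Since $a_i\ge\delta$, the ratios $z_i/z_i^*$ and $z_i^*/z_i$ are $O(\nu/\delta)$, and so they are at most $\rho$.

The same estimate gives $(y_i-y_i^*)^2=O(\nu y_i/z_i^*)$. On $Z=\bigcup_tZ_t$ we have $z_i^*\ge\rho^3$, so $\sum_{i\in Z}|y_i-y_i^*|=O(\eta)$. The second assertion follows because $y^*(B)\le y^*(Z)/C$. ∎

For a party $p$, let $j$ be the first index with $L_j\ge\lambda_p/2$. Call $p$ *exposed* if $j<J$ and $L_j<\rho\lambda_p$. Define
$$e_p=\frac12\sum_{i\in B\cap N_p}\frac{a_i}{v_i(W)^2}\quad\text{if }p\text{ is exposed},\qquad e_p=0\quad\text{otherwise}.$$

**Claim 4.** *For every party $p$, we have $\alpha_p(W)\le1+e_p+O(\eta)/\lambda_p$. If $W(p)\ge1$, then $\beta_p(W)\ge1-e_p-O(\eta)/\lambda_p$.*

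*Proof.* We call an error *negligible* if it is $O(\eta)/\lambda_p$.

At the end of each pass $l<j$, party $p$ has more than $L_l$ seats. By (6), its price then changes by at most $\zeta$. So $|c_p^j-1|\le J\zeta$ is negligible. The tolerances $\eta/L_l$ for $l\ge j$ are negligible as well. By Claim 2, all passes $l\ge2$ with $L_{l-1}\ge\rho\lambda_p$ together change $\alpha_p$ and $\beta_p$ by $O(m/(\sqrt\rho\,\lambda_p))$, which is also negligible.

If $p$ is not exposed, every pass after pass $j$ is of this last kind. The claim then follows from (6) for pass $j$.

Suppose that $p$ is exposed. Then $\lambda_p>L_1/\rho\ge\rho^5$, and all supporters of $p$ have $v_i\ge\lambda_p/2$. By the expansion of $\psi'$, at $X^j$ both $g_p-\alpha_p$ and $\beta_p-g_p$ equal $G_p/2$ up to a negligible error. By Claim 2, $G_p(X^j)-G_p(W)$ is negligible. So (6) for pass $j$ gives
$$|c_p^{j+1}-1|=|g_p(X^j)-1|\le\frac{G_p(W)}2+\frac{O(\eta)}{\lambda_p}.$$
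Now apply (6) for pass $j+1$. Since $L_{j+1}\ge\rho\lambda_p$, all later passes have a negligible effect. This proves the claim with $G_p(W)/2$ in place of $e_p$.

It remains to show that voters outside $B$ contribute negligibly to $G_p(W)$. The private voter contributes $O(\delta/\lambda_p^2)$, which is negligible. Any $i\in N\cap N_p$ has $z_i\ge\lambda_p>L_j/\rho$, so $z_i^*>L_j/\rho^2$ by Claim 3. If $i\notin B$, this forces $z_i^*\ge L_j\rho^3$, and hence $z_i\ge L_j\rho^2\ge\rho^2\lambda_p/2$. Together, these voters contribute $O(\alpha_p/(\rho^2\lambda_p))$, which is negligible. ∎

We can now verify (4) and (5). Below, $u_i$ and $v_i$ are evaluated at $W$.

*Stability.* Every voter satisfies $1/(u_i+1+\varepsilon)\le1/v_i$. For $i\in B$, we have the stronger bound
$$\frac1{u_i+1+\varepsilon}\le\frac1{v_i+1/2}\le\frac1{v_i}-\frac1{2v_i^2}+\frac1{4v_i^3}.$$
For an exposed party, the quadratic terms sum to $-e_p$ and the cubic terms are negligible. So Claim 4 gives, for every $p$,
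$$\sum_{i\in N_p}\frac{a_i}{u_i+1+\varepsilon}\le1+\frac{O(\eta)}{\lambda_p}.$$
The private voter contributes at least $\delta/(3\lambda_p)$, which exceeds the error term when $M$ is large. Removing this voter and using $b_i\le a_i$ proves (4).

*Size.* Multiply the lower bound of Claim 4 by $W(p)$ and sum over all parties. This gives
$$|W|\le\sum_{i:\,u_i>0}\frac{a_iu_i}{v_i-1}+\sum_pW(p)\,e_p+O(m\eta).$$
By Claim 2, $a_i/(u_i+2)$ is within a factor 2 of $y_i$ for all $i\in N$. The contributions to the first sum are therefore bounded as follows.

- A private voter contributes at most $a_i$.
- A voter $i\in N\setminus B$ contributes at most $a_i-\varepsilon a_i/(u_i+2)\le a_i-\varepsilon y_i/2$. This also holds if $u_i=0$.
- A voter $i\in B$ contributes at most $a_i+O(y_i)$.

The second sum is at most $\sum_{i\in B}a_iu_i/v_i^2=O(y(B))$. Using Claim 3, we obtain
$$|W|\le K-\frac\varepsilon2Y+O(y(B))+O(m\eta)\le k+\frac14+\Big(\frac{O(1)}C-\frac\varepsilon2\Big)Y+O(m\eta).$$
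For large $M$, the last term is at most $\frac14$. This proves (5) and completes the proof of Theorem 4.1. ∎
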